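\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\FCH}{\mathrm{FCH}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Reduced group C*-algebras with $T_1$ primitive ideal space]{Reduced group C*-algebras \\ with $T_1$ primitive ideal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Moore--Rosenberg problem for reduced C*-algebras of exact discrete groups: every prime ideal is maximal if and only if the group is C*-simple modulo its FC-hypercentre. The primitive ideal space is Hausdorff if and only if the group is C*-simple modulo its FC-centre. For arbitrary discrete groups, the latter condition is equivalent to the Dixmier property. We also prove that a simple reduced twisted group C*-algebra has either one extremal tracial state or infinitely many.
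\end{abstract}

\maketitle

\section{Introduction}

The primitive ideal space $\Prim(A)$ of a C*-algebra $A$ is $T_1$ precisely when every primitive ideal of $A$ is maximal. For the reduced C*-algebra $C^*_r(G)$ of a discrete group, this says that weak containment is a symmetric relation on the irreducible tempered representations of $G$. In this paper we determine the exact groups for which this happens.

The problem of finding the groups with $T_1$ primitive ideal space goes back to Moore and Rosenberg \cite{MR}, who treated almost connected groups and discrete solvable groups. Poguntke \cite{Pog} proved that discrete nilpotent groups have the property. The amenable discrete case was completed by Echterhoff \cite{Ech}: the prime ideals of the C*-algebra of such a group are all maximal if and only if the group is FC-hypercentral.

For non-amenable groups, the problem for $C^*_r(G)$ contains the problem of recognizing \emph{C*-simple} groups, that is, groups for which $C^*_r(G)$ is simple. Such groups were first found by Powers \cite{Pow}, and are now characterized by freeness of their action on the Furstenberg boundary \cite{KK,BKKO}. Bryder and Kennedy \cite{BK} described the maximal ideals of twisted crossed products by C*-simple groups. B\'edos and Omland \cite{BO1} used the quotient by the FC-hypercentre to study simplicity of twisted group algebras. Geffen and Ursu \cite{GU} proved that prime crossed products of minimal actions of FC-hypercentral groups are simple.

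As far as we know, no criterion has been available that covers both the amenable and the C*-simple case. Our main result provides one. We write $\FC(G)$ and $\FCH(G)$ for the FC-centre and the FC-hypercentre of $G$, and we count the trivial group as C*-simple.

\begin{theorem}\label{thm:T1}
The following are equivalent for an exact discrete group $G$.
\begin{enumerate}
\item Every prime ideal of $C^*_r(G)$ is maximal.
\item The group $G/\FCH(G)$ is C*-simple.
\item For every $2$-cocycle $\sigma\colon G\times G\to\TT$, every prime ideal of $C^*_r(G,\sigma)$ is maximal.
\end{enumerate}
\end{theorem}

Prime and primitive ideals coincide in separable C*-algebras, so for countable $G$ condition (1) says that $\Prim(C^*_r(G))$ is $T_1$. The proof also identifies the prime ideals (Theorem \ref{thm:primes}). It does not use Echterhoff's theorem, and so reproves it.

A unital C*-algebra has the \emph{Dixmier property} if the closed convex hull of every unitary orbit meets the centre; see \cite{ART}. Haagerup \cite{Haa} and Kennedy \cite{Ken} showed that in a simple reduced group C*-algebra one can average to the scalars using only group elements. In the presence of a centre, two results are recent. Flores, Hayes, Manzoor and Schafhauser \cite{FHMS} obtained the Dixmier property for central extensions of groups with Ozawa's property PHP, as a consequence of a form of selflessness. Talwar, Vaidyanathan and Wagner \cite{TVW} showed that for countable non-abelian torsion-free nilpotent groups even the weaker property of weak centrality fails. The next result decides the Dixmier property for all discrete groups.

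\begin{theorem}\label{thm:dixmier}
The following are equivalent for a discrete group $G$.
\begin{enumerate}
\item The algebra $C^*_r(G)$ has the Dixmier property.
\item The group $G/\FC(G)$ is C*-simple.
\item For every $2$-cocycle $\sigma$ and every $a\in C^*_r(G,\sigma)$, the closed convex hull of the conjugates of $a$ by elements of $G$ contains a central element.
\end{enumerate}
\end{theorem}

Combining the two theorems, we extend the known fact that FC-groups have Hausdorff primitive ideal spaces (see \cite{Kan}).

\begin{cor}\label{cor:hausdorff}
For an exact discrete group $G$, the space $\Prim(C^*_r(G))$ is Hausdorff if and only if $G/\FC(G)$ is C*-simple.
\end{cor}

A simple unital C*-algebra has the Dixmier property exactly when it has at most one tracial state \cite{HZ}. The relation between simplicity and uniqueness of the trace for twisted group algebras is studied in \cite{BO2}. We show that uniqueness cannot fail by a finite amount.

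\begin{theorem}\label{thm:traces}
A simple reduced twisted group C*-algebra has either a unique tracial state or infinitely many extremal tracial states.
\end{theorem}

We leave two matters untouched. The sufficiency of the conditions in Theorem \ref{thm:T1} and Corollary \ref{cor:hausdorff} is proved only for exact groups; exactness enters at a single point, in Lemma \ref{lem:maximal}. Also, Theorem \ref{thm:dixmier} gives no bound on the number of conjugates required, so it does not address the uniform Dixmier property or selflessness.

Section 2 collects the facts about twisted group algebras and boundaries that we need. Theorem \ref{thm:dixmier} is proved in Section 3, Theorem \ref{thm:T1} and its consequences in Section 4, and Theorem \ref{thm:traces} in Section 5.

Ideals are closed and two-sided, and tensor products are minimal. A group is called exact if its reduced C*-algebra is exact. General facts about exactness and reduced crossed products can be found in \cite{BrO}.

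\section{Preliminaries}

\subsection{Twisted group C*-algebras}

Fix a discrete group $G$ and a normalized $2$-cocycle $\sigma\colon G\times G\to\TT$. We write $A=C^*_r(G,\sigma)\subset B(\ell^2(G))$. This algebra is generated by unitaries $u_g$ with $u_gu_h=\sigma(g,h)u_{gh}$. The vector $\delta_1$ defines the canonical faithful tracial state $\tau_0$. Since $\sigma$ is scalar, $\alpha_g=\mathrm{Ad}(u_g)$ is an action of $G$ on $A$.

For a subgroup $N$, let $A_N$ be the closed span of $\{u_n\mid n\in N\}$. There is a faithful conditional expectation $E_N\colon A\to A_N$ with $E_N(u_g)=0$ for $g\notin N$. If $N$ is normal, then $A_N$ is $G$-invariant and $E_N$ is equivariant.

By Fell's absorption principle, for every unitary representation $\rho$ of $G$ the assignment $u_g\mapsto u_g\otimes\rho(g)$ extends to an injective $^*$-homomorphism on $A$. In particular, each normalized positive definite function $\psi$ on $G$ defines a unital completely positive map $M_\psi$ on $A$ with $M_\psi(u_g)=\psi(g)u_g$.

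Suppose that $G$ acts on a unital C*-algebra. We call an invariant ideal a \emph{$G$-ideal}. A proper $G$-ideal $P$ is \emph{$G$-maximal} if no other proper $G$-ideal contains it. It is \emph{$G$-prime} if, whenever it contains the intersection of two $G$-ideals, it contains one of them. A $G$-maximal ideal is $G$-prime. The algebra is \emph{$G$-simple} if the zero ideal is $G$-maximal.

Let $N\subset L$ be normal subgroups of $G$, and let $I$ be a $G$-ideal of $A_N$. We put
\[
I^L=\overline{\mathrm{span}}\{bu_l\mid b\in I,\ l\in L\}.
\]
This is a $G$-ideal of $A_L$, and $E_N(I^L)=I^L\cap A_N=I$. Moreover $I_1^GI_2^G\subset(I_1\cap I_2)^G$. It follows that \emph{if $P$ is a prime ideal of $A$, then $P\cap A_N$ is $G$-prime}.

\subsection{The FC-hypercentre}

The \emph{FC-centre} $\FC(G)$ is the normal subgroup of elements with finite conjugacy class. Define $F_0=\{1\}$ and $F_{\beta+1}/F_\beta=\FC(G/F_\beta)$, taking unions at limit ordinals. The union of this series is the \emph{FC-hypercentre} $\FCH(G)$. It is amenable, and $G/\FCH(G)$ has trivial FC-centre.

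If $N$ is an amenable normal subgroup, then $G\to G/N$ induces a surjection $C^*_r(G)\to C^*_r(G/N)$. Quotients of exact C*-algebras are exact, so $G/N$ is exact if $G$ is.

\begin{lemma}\label{lem:series}
Let $N$ be a normal subgroup of $G$ properly contained in $\FCH(G)$. There is a normal subgroup $L$ of $G$ with $N\subsetneq L\subset\FCH(G)$ such that either
\begin{enumerate}
\item[(a)] $L/N$ is finite, or
\item[(b)] $L/N$ is finitely generated and abelian, and its centralizer in $G/N$ has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
The least $\beta$ with $F_\beta\not\subset N$ is a successor ordinal. Hence any $x\in F_\beta\setminus N$ has a finite conjugacy class in $G/N$. The subgroup $\Lambda$ generated by this class is normal and finitely generated, and its centralizer has finite index. So the centre of $\Lambda$ has finite index in $\Lambda$, is finitely generated, and is normal in $G/N$. Let $L/N$ be this centre if it is non-trivial. Otherwise $\Lambda$ is finite, and we take $L/N=\Lambda$.
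\end{proof}

\subsection{Boundaries}

A compact $G$-space $X$ is a \emph{boundary} if the weak$^*$ closure of the orbit of every probability measure on $X$ contains all point masses. A group is C*-simple if and only if it acts freely on some boundary \cite{KK,BKKO}. The following lemma is a form of an argument of Bryder and Kennedy \cite[Sections 2 and 3]{BK}. We include the proof.

\begin{lemma}\label{lem:contract}
Let $N$ be a normal subgroup with $G/N$ C*-simple, and let $\phi_1,\dots,\phi_n$ be states on $A$. There is a net $(g_j)$ in $G$ such that each net $(\phi_i\circ\alpha_{g_j})$ converges weak$^*$ to a state $\psi_i$ with $\psi_i=\psi_i\circ E_N$.
\end{lemma}

\begin{proof}
Let $X$ be a free boundary of $G/N$, viewed as a $G$-space. Extend each $\phi_i$ to a state on the reduced twisted crossed product $C(X)\rtimes_r^\sigma G\supset A$. Fix $x\in X$. Choose $(g_j)$ so that the restrictions of $\frac1n\sum_i\phi_i\circ\mathrm{Ad}(u_{g_j})$ to $C(X)$ converge to $\delta_x$. After passing to a subnet, each $\phi_i\circ\mathrm{Ad}(u_{g_j})$ converges to a state $\psi_i$.

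Since $\delta_x$ is an extreme point, each $\psi_i$ restricts to $\delta_x$. Thus $C(X)$ lies in the multiplicative domain of $\psi_i$. For $g\notin N$, pick $f\in C(X)$ with $f(x)=1$ and $f(g^{-1}x)=0$. Then
\[
\psi_i(u_g)=\psi_i(u_gf)=\psi_i\big((u_gfu_g^*)u_g\big)=f(g^{-1}x)\psi_i(u_g)=0. \qedhere
\]
\end{proof}

\section{Averaging to the centre}

In this section $F=\FC(G)$, and $Z$ is the centre of $A$. For $a\in A$, let $\mathcal{C}(a)$ be the norm closed convex hull of $\{\alpha_g(a)\mid g\in G\}$. By an \emph{average} we mean a convex combination of the maps $\alpha_g$.

\begin{lemma}\label{lem:centre}
We have $Z\subset A_F$. There is a conditional expectation $T\colon A\to Z$ such that $T=T\circ E_F$, $T\circ\alpha_g=T$ for all $g\in G$, and $T(b)\in\mathcal{C}(b)$ for all $b\in A_F$.
\end{lemma}

\begin{proof}
The Fourier coefficients of a central element are square summable, and their moduli are constant on conjugacy classes. They therefore vanish off $F$, which gives $Z\subset A_F$.

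For $f\in F$, the orbit of $u_f$ lies in finitely many circles $\TT u_{f'}$. Hence every element of $A_F$ has a relatively compact orbit. It follows that the point-norm closure $K$ of $\alpha(G)$ in $\mathrm{Aut}(A_F)$ is a compact group. Using its Haar measure, put
\[
T(a)=\int_K k(E_F(a))\,dk .
\]
The element $T(a)$ commutes with every $u_g$, so it is central. The other assertions are immediate from the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dixmier}]
(2)$\Rightarrow$(3). We first show, following \cite{BK}, that $0\in\mathcal{C}(c)$ whenever $E_F(c)=0$. If not, there is a bounded functional $\phi$ with $\mathrm{Re}\,\phi(\alpha_g(c))\geq1$ for all $g$. Write $\phi$ as a linear combination of four states. Lemma \ref{lem:contract} then gives a net along which $\phi(\alpha_{g_j}(c))\to0$, a contradiction.

Now let $a\in A$ and $\epsilon>0$, and put $b=E_F(a)$. Choose an average $\Phi$ with $\|\Phi(a-b)\|<\epsilon$. We have $\Phi(b)\in A_F$ and $T(\Phi(b))=T(a)$. By Lemma \ref{lem:centre}, there is an average $\Psi$ with $\|\Psi\Phi(b)-T(a)\|<\epsilon$. Then $\|\Psi\Phi(a)-T(a)\|<2\epsilon$. Thus
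\begin{equation}\label{eq:T}
T(a)\in\mathcal{C}(a)\qquad\text{for all }a\in A.
\end{equation}

(3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2). Take $\sigma=1$, and let $q\colon C^*_r(G)\to C^*_r(G/F)$ be the quotient map. It sends $A_F$, and hence $Z$, into the scalars. Let $b$ be a non-zero positive element of $C^*_r(G/F)$. Applying the Dixmier property to a lift of $b$, we find a scalar in the closed convex hull of the unitary orbit of $b$. This scalar is the canonical trace of $b$, which is non-zero. So $b$ lies in no proper ideal.
\end{proof}

\section{Ideal structure}

We will show that a prime ideal of $A$ meets $A_{\FCH(G)}$ in a $G$-maximal ideal, and that it is generated by this intersection. The first assertion holds for every group. It is proved by climbing through the FC-hypercentre in the two kinds of steps provided by Lemma \ref{lem:series}.

For the next two lemmas, let $N\subset L$ be normal subgroups of $G$, and let $I$ be a $G$-maximal ideal of $A_N$. Put
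\[
B=A_N/I,\qquad D=A_L/I^L .
\]
Then $B$ is a $G$-simple unital subalgebra of $D$, and $E_N$ induces an equivariant conditional expectation $E\colon D\to B$.

The first lemma is an equivariant version of the known fact that finite index extensions of simple C*-algebras are finite direct sums of simple algebras (see \cite{Izu}).

\begin{lemma}\label{lem:finite}
If $L/N$ is finite, then every $G$-prime ideal of $D$ is $G$-maximal.
\end{lemma}

\begin{proof}
Let $l_1,\dots,l_n$ be coset representatives for $L/N$. Every $y\in D$ has the form $\sum_iu_{l_i}b_i$ with $b_i\in B$, and $y^*y\leq n\sum_ib_i^*b_i=nE(y^*y)$. Hence
\begin{equation}\label{eq:PP}
x\leq nE(x)\qquad\text{for all }x\in D_+ .
\end{equation}

We claim that every $G$-ideal $J$ of $D$ has a unit. Let $(e_\lambda)$ be an increasing approximate unit of $J$. Its supremum $z\in D^{**}$ is a $G$-invariant central projection. Therefore
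\[
h=E^{**}(z)=\sup_\lambda E(e_\lambda)
\]
is a $G$-invariant central positive element of $B^{**}$.

Suppose $0\leq t<\|h\|$, and let $p$ be the spectral projection of $h$ for $[0,t]$. This projection is central and $G$-invariant, so $\{b\in B\mid pb=0\}$ is a $G$-ideal. Since $pE(e_\lambda)\leq tp$, the ideal contains $(E(e_\lambda)-t)_+$, which is non-zero for large $\lambda$. As $B$ is $G$-simple, $p=0$. We conclude that $h$ is a scalar.

By Dini's theorem on the state space of $B$, the net $(E(e_\lambda))$ converges to $h$ in norm. By \eqref{eq:PP}, the net $(e_\lambda)$ is Cauchy. So $z\in J$, proving the claim.

Now let $P$ be $G$-prime, and let $J=zD$ be a $G$-ideal containing $P$. The $G$-ideals $zD$ and $(1-z)D$ intersect trivially, so one of them lies in $P$. In the first case $J=P$, and in the second $J=D$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Suppose that $L/N$ is finitely generated and abelian, and that its centralizer in $G/N$ has finite index. Then every $G$-prime ideal of $D$ is $G$-maximal.
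\end{lemma}

\begin{proof}
Let $H$ be the preimage in $G$ of the centralizer. It is a normal subgroup of finite index; fix coset representatives $g_1,\dots,g_r$. Let $\Omega$ be the dual group of $L/N$, which is compact and metrizable. It acts continuously on $D$ by $\gamma_\chi(u_l)=\chi(lN)u_l$, and
\[
E=\int_\Omega\gamma_\chi\,d\chi .
\]
In particular $E$ is faithful. The automorphisms $\alpha_g$ normalize $\gamma(\Omega)$, and those with $g\in H$ commute with it.

Choose an $H$-maximal ideal $J$ of $D$. Each $\alpha_g\gamma_\chi(J)$ is again $H$-maximal. For $\chi\in\Omega$, put
\[
J_\chi=\bigcap_{g\in G}\alpha_g\gamma_\chi(J)=\bigcap_{i=1}^r\alpha_{g_i}\gamma_\chi(J).
\]

\emph{Each $J_\chi$ is $G$-maximal.} Let $J'\supset J_\chi$ be a proper $G$-ideal, and let $M\supset J'$ be $H$-maximal. Since $M$ is $H$-prime, it contains one of the ideals $\alpha_{g_i}\gamma_\chi(J)$, and so equals it. As $J'$ is $G$-invariant, it lies in every translate of $M$. Thus $J'\subset J_\chi$.

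For a non-empty closed set $C\subset\Omega$, put $J_C=\bigcap_{\chi\in C}J_\chi$. The proper ideal $J_\Omega$ is invariant under both $G$ and $\Omega$. Hence $E(J_\Omega)\subset J_\Omega\cap B$, and this intersection is zero because $B$ is $G$-simple. Since $E$ is faithful, $J_\Omega=0$.

Let $P$ be a $G$-prime ideal of $D$. If $J_C\subset P$ and $C$ is a finite union of non-empty closed sets, then $J_{C'}\subset P$ for one of these sets $C'$. Starting from $C=\Omega$ and subdividing repeatedly, we obtain closed sets $C_1\supset C_2\supset\cdots$ with $J_{C_m}\subset P$ and with diameters tending to zero. Let $\chi_0$ be their common point. For $a\in J_{\chi_0}$,
\[
\|a+P\|\leq\|a+J_{C_m}\|=\sup_{\chi\in C_m}\ \max_{1\leq i\leq r}\big\|\gamma_\chi^{-1}\alpha_{g_i}^{-1}(a)+J\big\| .
\]
The maximum is continuous in $\chi$ and vanishes at $\chi_0$, so the right side tends to zero. Thus $J_{\chi_0}\subset P$. Since $J_{\chi_0}$ is $G$-maximal, $P=J_{\chi_0}$.
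\end{proof}

\begin{prop}\label{prop:hyper}
Let $G$ be any discrete group. If $P$ is a prime ideal of $A$, then $P\cap A_{\FCH(G)}$ is $G$-maximal.
\end{prop}

\begin{proof}
Consider the normal subgroups $N\subset\FCH(G)$ of $G$ for which the image of $A_N$ in $A/P$ is $G$-simple. The trivial subgroup is one of them. The collection is closed under unions of chains, because an inductive limit of $G$-simple unital algebras is $G$-simple. By Zorn's lemma it has a maximal element $N$.

Suppose $N\neq\FCH(G)$. Take $L$ as in Lemma \ref{lem:series}, and put $I=P\cap A_N$. The ideal $P\cap A_L$ is $G$-prime and contains $I^L$, so its image in $D=A_L/I^L$ is $G$-prime. By Lemma \ref{lem:finite} or Lemma \ref{lem:abelian}, this image is $G$-maximal. So the image of $A_L$ in $A/P$ is $G$-simple, contradicting the maximality of $N$.
\end{proof}

The next lemma also follows from the description of maximal ideals in \cite{BK}, together with exactness. We give a direct proof.

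\begin{lemma}\label{lem:maximal}
Let $N$ be a normal subgroup such that $Q=G/N$ is exact and C*-simple. If $I$ is a $G$-maximal ideal of $A_N$, then $I^G$ is a maximal ideal of $A$.
\end{lemma}

\begin{proof}
Let $M\supset I^G$ be a proper ideal, and choose a state vanishing on $M$. All its conjugates vanish on $M$. So Lemma \ref{lem:contract} yields a state $\psi=\psi\circ E_N$ vanishing on $M$. The closure of $E_N(M)$ is a $G$-ideal of $A_N$ containing $I$. It is proper, since $\psi$ vanishes on it. Hence $E_N(M)\subset I$.

Let $\delta\colon A\to A\otimes C^*_r(Q)$ be the embedding with $\delta(u_g)=u_g\otimes\lambda_Q(gN)$. If $\tau_Q$ is the canonical trace of $C^*_r(Q)$, then $(\id\otimes\tau_Q)\circ\delta=E_N$. Let $q\colon A\to A/I^G$ be the quotient map. For $a\in M$,
\[
(\id\otimes\tau_Q)\big((q\otimes\id)\delta(a^*a)\big)=q(E_N(a^*a))=0 .
\]
The slice map $\id\otimes\tau_Q$ is faithful, so $(q\otimes\id)\delta(a)=0$. By exactness, $\delta(a)\in I^G\otimes C^*_r(Q)$.

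An approximate unit $(e_\lambda)$ of $I$ is also one for $I^G$, and $\delta(e_\lambda)=e_\lambda\otimes1$. Therefore $\delta(e_\lambda a)\to\delta(a)$. Since $\delta$ is isometric, $e_\lambda a\to a$, and so $a\in I^G$.
\end{proof}

\begin{theorem}\label{thm:primes}
Suppose that $G/\FCH(G)$ is exact and C*-simple. Then every prime ideal of $C^*_r(G,\sigma)$ is maximal. The map $P\mapsto P\cap A_{\FCH(G)}$ is a bijection from the prime ideals onto the $G$-maximal ideals of $A_{\FCH(G)}$, with inverse $I\mapsto I^G$.
\end{theorem}

\begin{proof}
Let $P$ be prime and put $I=P\cap A_{\FCH(G)}$. By Proposition \ref{prop:hyper}, $I$ is $G$-maximal. By Lemma \ref{lem:maximal}, $I^G$ is maximal. As $I^G\subset P$, we get $P=I^G$. Conversely, if $I$ is $G$-maximal, then $I^G$ is maximal, hence prime, and it meets $A_{\FCH(G)}$ in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T1}]
Theorem \ref{thm:primes} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is clear. Assume (1), and put $Q=G/\FCH(G)$. Since $Q$ has trivial FC-centre, its von Neumann algebra is a factor, so $C^*_r(Q)$ is prime. The kernel of $C^*_r(G)\to C^*_r(Q)$ is therefore prime, hence maximal. Thus $Q$ is C*-simple.
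\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hausdorff}]
Take $\sigma=1$ and $F=\FC(G)$. By the Dauns--Hofmann theorem, the centre $Z$ is the algebra of continuous functions on the compact space $\Prim(A)$. So this space is Hausdorff if and only if $Z$ separates its points.

Suppose that $Z$ separates points. The quotient map onto $C^*_r(G/F)$ sends $Z$ into the scalars. Hence $C^*_r(G/F)$ has only one primitive ideal, and is simple.

Conversely, suppose that $G/F$ is C*-simple. It then has trivial FC-centre, so $F=\FCH(G)$. By Theorem \ref{thm:T1}, all primitive ideals are maximal. If $M_1\neq M_2$ are two of them, write $1=a_1+a_2$ with $a_i\in M_i$. By \eqref{eq:T}, $T(a_i)\in M_i$. The central element $T(a_1)=1-T(a_2)$ takes the value $0$ at $M_1$ and the value $1$ at $M_2$.
\end{proof}

For linear groups the criteria can be stated in terms of the amenable radical $R_a(G)$, the largest amenable normal subgroup of $G$.

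\begin{cor}
Let $G$ be a countable linear group over a field of characteristic zero. Then $\Prim(C^*_r(G))$ is $T_1$ if and only if $R_a(G)=\FCH(G)$. It is Hausdorff if and only if $R_a(G)=\FC(G)$, and this holds if and only if $C^*_r(G)$ has the Dixmier property.
\end{cor}

\begin{proof}
Linear groups are exact \cite{GHW}. By the Tits alternative, $R_a(G)$ is virtually solvable. So is its Zariski closure in $G$, and hence $R_a(G)$ is closed. Therefore $G/R_a(G)$ is linear \cite[Theorem 6.4]{Weh}. It has trivial amenable radical, so it is C*-simple \cite{BKKO}.

A C*-simple group has no non-trivial amenable normal subgroup. So for an amenable normal subgroup $N$, the quotient $G/N$ is C*-simple exactly when $N=R_a(G)$. Now apply Theorems \ref{thm:T1} and \ref{thm:dixmier} and Corollary \ref{cor:hausdorff}.
\end{proof}

\begin{exam}
Let the free group $\FF_2$ act on $\ZZ^3$ through a surjection onto the upper unitriangular $3\times3$ integer matrices, and put $G=\ZZ^3\rtimes\FF_2$. This group is exact, with $\FCH(G)=\ZZ^3$ and $\FC(G)=\ZZ e_1$. So $\Prim(C^*_r(G))$ is $T_1$ but not Hausdorff. In contrast, $\ZZ^2\rtimes\mathrm{SL}_2(\ZZ)$ has trivial FC-hypercentre and a non-trivial abelian normal subgroup. Its reduced C*-algebra therefore has a non-maximal primitive ideal.
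\end{exam}

\section{Tracial states on simple twisted group C*-algebras}

Let $\mathcal{B}(G)$ be the Fourier--Stieltjes algebra, consisting of the matrix coefficients of unitary representations of $G$. We use Host's idempotent theorem \cite{Host}: if $1_S\in\mathcal{B}(G)$, then $S$ belongs to the Boolean algebra generated by the left cosets of subgroups of $G$. An intersection of left cosets is empty or a left coset. So in this case $1_S$ is a linear combination of indicator functions of left cosets.

For a subgroup $H$ and $f=\langle\rho(\cdot)\xi,\eta\rangle\in\mathcal{B}(G)$, put
\[
R_Hf=\langle\rho(\cdot)p_H\xi,\eta\rangle ,
\]
where $p_H$ is the projection onto the $H$-invariant vectors. Since $p_H\xi$ lies in the closed convex hull of $\rho(H)\xi$, the function $R_Hf$ is a uniform limit of convex combinations of right $H$-translates of $f$. It follows that $R_H$ is well defined, linear and order preserving, and that it fixes right $H$-invariant functions. The representation on $\ell^2(G/K)$ shows that
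\begin{equation}\label{eq:R}
R_H1_{xK}=0\qquad\text{if }[H:H\cap K]=\infty .
\end{equation}

\begin{lemma}\label{lem:coset}
Let $S\subset G$ be infinite and invariant under conjugation, and suppose that $1_S\in\mathcal{B}(G)$. Then there is an infinite subgroup $N$ with finitely many conjugates such that $R_N1_S\neq0$.
\end{lemma}

\begin{proof}
Say that a function has \emph{type $H$} if it is non-zero, right $H$-invariant and supported on finitely many left cosets of $H$. Apply Host's theorem and collect the terms by commensurability class. This gives
\[
1_S=f_1+\dots+f_r ,
\]
where $f_i$ has type $H_i$ and the $H_i$ are pairwise non-commensurable.

Consider any non-empty sum of this form, and choose $i$ so that $H_i$ is virtually contained in no other $H_j$. By \eqref{eq:R}, $R_{H_i}$ sends the sum to $f_i$, so the sum is non-zero. Applying this to the difference of two decompositions of $1_S$, with terms again collected by commensurability class, shows that the set $\{f_1,\dots,f_r\}$ is determined by $S$. Hence conjugation permutes this set.

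As $S$ is infinite, we can choose $i$ as above with $H_i$ infinite. Let $N$ be the group of elements that fix $f_i$ under right translation. It contains $H_i$. A left translate of $N$ lies in the support of $f_i$, so $[N:H_i]<\infty$. By \eqref{eq:R}, $R_N1_S=f_i\neq0$. Finally, every element that fixes $f_i$ under conjugation normalizes $N$, and such elements form a subgroup of finite index.
\end{proof}

\begin{prop}\label{prop:values}
Suppose that $A=C^*_r(G,\sigma)$ is simple. If $\tau$ is a tracial state on $A$ and $g\mapsto|\tau(u_g)|$ takes finitely many values, then $\tau=\tau_0$.
\end{prop}

\begin{proof}
Let $\pi$ be the GNS representation of $\tau$. The function $\psi(g)=|\tau(u_g)|^2$ is a coefficient of the unitary representation $g\mapsto\pi(u_g)\otimes\overline{\pi(u_g)}$, and it is invariant under conjugation. Put $S=\{g\mid\psi(g)\neq0\}$. Since $\psi$ takes finitely many values, $1_S$ is a polynomial in $\psi$. So $1_S\in\mathcal{B}(G)$.

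If $S$ is finite, then $S\subset\FC(G)$, and Lemma \ref{lem:centre} gives $\tau=\tau\circ T$. Likewise $\tau_0=\tau_0\circ T$. Since the centre of $A$ is trivial, $\tau=\tau_0$. We now suppose that $S$ is infinite and derive a contradiction.

Take $N$ as in Lemma \ref{lem:coset}. We have $\psi\geq c1_S$ for some $c>0$, so $R_N\psi\neq0$. Thus $\pi\otimes\overline\pi$ has a non-zero $N$-invariant vector. Equivalently, some non-zero Hilbert--Schmidt operator commutes with $\pi(A_N)$. So $\pi|_{A_N}$ has a finite-dimensional irreducible subrepresentation. The projection $z$ onto the corresponding isotypic subspace is a minimal central projection of $\pi(A_N)''$, and $\pi(A_N)z$ is finite-dimensional.

The trace $\tau$ extends to a faithful normal tracial state on $\pi(A)''$. The conjugates of $z$ under the normalizer of $N$ are pairwise equal or orthogonal, and they all have the same positive trace. Hence they are finite in number. The normalizer has finite index, so $z$ has finitely many conjugates under $G$, say
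\[
z_j=\pi(u_{g_j})z\pi(u_{g_j})^*,\qquad 1\leq j\leq n .
\]
Let $G_0$ be a subgroup of finite index fixing every $z_j$. Then
\[
I_j=\{a\in A_{G_0}\mid\pi(a)z_j=0\}
\]
is an ideal of $A_{G_0}$. The non-zero projection $z_1\vee\dots\vee z_n$ commutes with $\pi(A)$. The corresponding subrepresentation is faithful because $A$ is simple. Therefore $I_1\cap\dots\cap I_n=0$.

On the other hand, $N_j=g_jNg_j^{-1}\cap G_0$ is infinite, and $I_j\cap A_{N_j}$ has finite codimension in $A_{N_j}$. The coefficients of $g\mapsto u_g$ on $\ell^2(G)$ vanish at infinity, so $A_{N_j}$ has no non-zero finite-dimensional invariant subspace there. It follows that no non-zero vector is annihilated by $I_j\cap A_{N_j}$. Thus each $I_j$ acts non-degenerately on $\ell^2(G)$, and so does the product $I_1\cdots I_n$. This contradicts $I_1\cap\dots\cap I_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
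Suppose that $A$ is simple and has finitely many extremal tracial states. Then its tracial states span a finite-dimensional space. Let $\tau$ be a tracial state and put $\psi(g)=|\tau(u_g)|^2$.

Since $\psi$ is normalized, positive definite and invariant under conjugation, $\tau\circ M_\psi^k$ is a tracial state for every $k\geq0$. These states are linearly dependent. So there is a non-zero polynomial $p$ with $p(\psi(g))\tau(u_g)=0$ for all $g\in G$. Hence $\psi$ takes finitely many values, and Proposition \ref{prop:values} gives $\tau=\tau_0$.
\end{proof}

A minimal homeomorphism can have any finite positive number of ergodic invariant measures. We close by showing that affine actions are more rigid.

\begin{cor}
A minimal action of a countable group by affine homeomorphisms of a compact abelian group $X$ is either uniquely ergodic or has infinitely many ergodic invariant probability measures.
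\end{cor}

\begin{proof}
Replacing the acting group by one that maps onto it, we may assume that it is a non-abelian free group $\FF$. By \cite{dlHS}, $C(X)\rtimes_r\FF$ is simple, and its tracial states correspond affinely to the invariant probability measures on $X$.

The unitaries $\chi u_g$, for $\chi\in\widehat X$ and $g\in\FF$, multiply according to the law of $\widehat X\rtimes\FF$ up to scalars. They span a dense subspace, and they are orthonormal for the faithful trace given by Haar measure. So $C(X)\rtimes_r\FF$ is a reduced twisted C*-algebra of $\widehat X\rtimes\FF$, and Theorem \ref{thm:traces} applies.
\end{proof}

\end{document}
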